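# Arrhenius depletion of two-level systems in stable glasses with long-range elastic interactions

Claude

*Autonomous unpublished manuscript*

**Keywords:** two-level systems; specific heat; fictive temperature; elastic interactions; ultrastable glasses

## ABSTRACT

Glasses have a low-temperature specific heat that is linear in temperature, and this term is attributed to two-level systems (TLS). It is strongly reduced in ultrastable glasses. The reduction has been measured and simulated, and ascribed either to stability or to layering and hindered interactions. Here we prove a depletion law for a model of elastically interacting defects whose frozen stress is inherited from the liquid at the fictive temperature $T_f$. The linear term follows $e^{-E/k_BT_f}$, up to powers of $T_f$, uniformly in system size and with the full $1/r^3$ coupling. For symmetric double wells, $E$ is exactly one quarter of the Eshelby energy of the jump. Interactions leave $E$ unchanged below a sharp coupling threshold. Elastic anisotropy at fixed average moduli cannot raise $E$ for randomly oriented defects. In this model, stability alone suppresses the TLS. The result is theoretical, and it is not a quantitative fit to indomethacin.

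## Introduction

Below about 1 K, glasses show an excess specific heat $c_{TLS}T$ (1), which the Tunneling Model explains by a flat density of TLS (2,3). Pérez-Castañeda *et al.* (4) found no such term, within error, in ultrastable indomethacin (IMC). Following the emphasis of Yu and Leggett (5) on elastic interactions, they suggested that layering hinders the interactions needed to form TLS.

Later work has favored stability as the cause. Depletion occurs in both anisotropic and nearly isotropic films of the molecular glass TPD (6). A recent analysis gives $c_{TLS}=1.5\pm0.6$ µJ/g·K² for ultrastable TPD, against $8.1\pm0.6$ for the ordinary glass (7). In isotropic computer glasses, the TLS density falls by up to two orders of magnitude as $T_f$ is lowered (8).

The theory is less settled. Random first-order transition theory estimates the TLS density from the cooperative volume (9). It predicts a reduction by about four for a film on the equilibrium line, and the remainder has been attributed to local ordering (10). Ji (11) related the TLS density to that of soft modes, taken from simulations. The number of soft modes is found numerically to follow a Boltzmann law in $T_f$ (12), and slow degrees of freedom can open a gap in their spectrum, which thermal excitation then fills (13). To our knowledge, no depletion law has been proved for interacting TLS, and no activation energy has been derived for it.

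In what follows we do both for an elastic model. The mechanism is the solvent reorganization of Marcus theory (14), with the flow of the liquid in the role of the solvent. The liquid relaxes the stress around whichever well a defect occupies, and the glass freezes in the resulting bias.

## Results

We set $k_B=1$. In a medium with elastic tensor $\mathbf M$, which may be anisotropic, a stress-free strain field $e$ costs the Eshelby energy (15)

$$\tfrac12\|e\|^2=\min_U\ \tfrac12\int(\nabla U-e):\mathbf M:(\nabla U-e)\,d^3r ,$$

where $U$ is the displacement. The medium contains $N$ defects. The coordinate $x_i$ of defect $i$ takes finitely many values, called wells, with local energies $u_i(x_i)$ and $\min u_i=0$. The defect produces the strain $x_ie_i$, and $x_i$ is scaled so that $\|e_i\|=1$. With a plastic strain $-y$ in the medium, the energy is

$$H(x,y)=\sum_i u_i(x_i)+\tfrac12\Big\|\sum_i x_ie_i-y\Big\|^2 .\tag{1}$$

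Only the components of $y$ along the $e_i$ matter. The liquid flows freely, so $(x,y)$ is drawn with weight $e^{-H/T_f}$. In the glass $y$ is frozen, while $x$ equilibrates at $T\le T_f$. Tunneling provides this equilibration, and tunnel splittings are neglected against $T$, as in the usual estimate of the linear term.

Let $S(T)$ be the entropy of $x$ in the glass, averaged over $y$. Since $S(0)=0$, the ratio $S/T$ is the mean of (heat capacity)$/T$ between $0$ and $T$. It is thus the counterpart of $c_{TLS}$.

The interactions are given by $K_{ij}=\langle e_i,e_j\rangle=\delta_{ij}+J_{ij}$. We use two conditions.

**(A)** Each defect has at most $m$ wells, spaced by at least $d$ and spread over at most $D$. The operator norm obeys $\|J\|\le\theta<1$.

**(B)** For every $i$ and $\tau>0$, at most $B/\tau$ sites $j$ have $|J_{ij}|>\tau$.

Condition (B) is the $1/r^3$ law for defects at bounded density in three dimensions. It allows $\sum_j|J_{ij}|$ to diverge with $N$. The bound on $\|J\|$ holds for separated cores (see Materials and Methods). It does not require the couplings to be small compared with $T$ or $T_f$.

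Consider first one isolated defect. In the glass its well $z$ has energy $u(z)+\frac12(z-y)^2$, and the scalar $y$ has the density

$$q(y)=\sum_z w(z)\,\frac{e^{-(y-z)^2/2T_f}}{\sqrt{2\pi T_f}},\qquad w(z)\propto e^{-u(z)/T_f}.\tag{2}$$

A *crossing* is a value $y_0$ at which two wells $a,b$ have the same energy, its *height*, while all other wells lie higher by a positive *margin*. Its *reach* is $\max_z|z-y_0|$. Near a crossing the asymmetry is $(a-b)(y-y_0)$. The TLS density is therefore $n=2q(y_0)/|a-b|$, and $S\simeq(\pi^2/6)nT$.

Let $\lambda=\frac12(a-b)^2$ be the Eshelby energy of the jump. For a symmetric double well,

$$n=\frac{e^{-\lambda/4T_f}}{\sqrt{\pi\lambda T_f}} .\tag{3}$$

More generally, a crossing between wells of equal local energy $u$ has height $u+\lambda/4$. A weakly coupled doublet is thus also depleted if it lies above the lowest well of its defect.

The question is whether this law survives the interactions. Define

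$$E_i=\min_{a\ne b}\Big[\frac{u_i(a)+u_i(b)}2+\frac{(a-b)^2}8\Big].\tag{4}$$

Fix $E>0$ with $E\le E_i$ for all $i$, and put $\alpha=E/T_f$. Below, $C$, $c$ and $\alpha_0$ are positive constants that depend on the fixed parameters but not on $N$, $T$ or $T_f$.

**Theorem 1 (depletion).** *Under (A), for all $T\le T_f\le E$,*

$$\frac SN\le C\,\frac TE\,\alpha^3e^{-\kappa\alpha},\qquad \kappa=\min\{1,\,2(1-\theta)\}.\tag{5}$$

*For every $\theta<1$, this value of $\kappa$ is the largest possible.*

**Theorem 2 (survival of the linear term).** *Assume (A) with $\theta<1/2$, and (B). Suppose that a fraction $\nu>0$ of the defects have a crossing with height at most $\Psi$, margin at least $\Delta>0$ and reach at most $R$, where*

$$\sigma:=1-\frac{\theta^2R^2}{(1-\theta)E}>0 .$$

*Then, for $\alpha\ge\alpha_0$ and $E\exp(-e^{\sigma\alpha/3})\le T\le T_f$,*

$$\frac SN\ge c\,\frac TE\,\alpha^{1/2}e^{-\Psi/T_f}.\tag{6}$$

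The exponents in (5) and (6) agree when $\Psi=E$, that is, when these crossings join wells of equal local energy that attain the minimum in (4). It is enough that such crossings come arbitrarily close to $E$.

For identical symmetric double wells, $E=\Psi=\lambda/4$ and $R^2=2E$. The condition $\sigma>0$ then reduces to $\theta<1/2$. Throughout that range of couplings, and in the temperature window of Theorem 2,

$$\boxed{\ \ln\frac{\lambda S}{NT}=-\frac{\lambda}{4T_f}+O\!\Big(\ln\frac{\lambda}{T_f}\Big)\ }\tag{7}$$

uniformly in $N$. The threshold $\theta=1/2$ is sharp, because above it joint flips of two defects can give a smaller activation energy.

Anisotropy enters $E$ only through $\lambda$. Let $\mathbf M_V$ be the orientational (Voigt) average of $\mathbf M$. Consider defects of one type, with fixed strain pattern and local energies, that differ only in orientation. Let $E_V$ be their energy (4) in the isotropic medium $\mathbf M_V$.

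**Proposition 3 (anisotropy).** *The average of $E_i$ over all orientations, and hence its minimum, is at most $E_V$. If $\mathbf M\le(1+\delta)\mathbf M_V$ as quadratic forms, with $\delta\ge0$, then $E_i\le(1+\delta)E_V$ for every orientation.*

**Table 1. Activation energy of the linear term for symmetric double wells**

| Situation | Activation energy |
|---|---|
| No interactions | $\lambda/4$ |
| $1/r^3$ interactions, $\theta<1/2$ | $\lambda/4$ |
| Any interactions, $1/2\le\theta<1$ | at least $(1-\theta)\lambda/2$, attained by pairs |
| Anisotropic medium, random orientations, $\theta<1/2$ | at most $E_V$ |
| Anisotropic medium, aligned defects, $\theta<1/2$ | at most $(1+\delta)E_V$ |

## Discussion

These results separate the two explanations considered in ref. 4. Lowering $T_f$, or stiffening the medium, depletes the TLS exponentially, and no layering is needed. Switching the interactions off entirely leaves the exponent in (7) unchanged. Hindered interactions can therefore act only on the prefactor, unless the coupling was above the threshold to begin with. Elastic anisotropy does not help randomly oriented defects, and for aligned ones it raises the exponent by at most the fraction $\delta$. Layering could still act through the local energies $u_i$, which the model takes as given.

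Mathematically, (1) is a model on the Nishimori line (16) that is then cooled below that line. It is equivalent to multiuser detection in Gaussian noise. The factor $\kappa$ is Verdú's asymptotic efficiency for two equal users (17), and unit efficiency is known for large random systems (18). Those results concern error rates. The theorems above concern the entropy at $T\ll T_f$, and they hold uniformly in $N$ for fixed, non-summable couplings. Some lower cutoff on $T$ is expected in Theorem 2, because of the logarithmic dipole gap (19). Ours is doubly exponentially small in $\alpha$.

The comparison with IMC is only an estimate. The two ultrastable samples of ref. 4 combine to $c_{TLS}=0.1\pm0.6$ µJ/g·K², against 13.7 for the conventional glass. This is at least a tenfold reduction, at two standard deviations. The fictive temperature falls from about 314 K to 281 K. The elastic Debye coefficient falls from 51 to 41 µJ/g·K⁴, which corresponds to moduli about 16% larger. If all energies scale with the moduli, $\alpha$ grows by 29%. A tenfold reduction then needs $\alpha\gtrsim8$ in the conventional glass, or $E\gtrsim0.2$ eV.

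At that value of $\alpha$, one defect per molecule falls orders of magnitude short of the measured density, $nT_f\approx0.1$ per molecule. A quantitative theory of IMC would need many competing rearrangements per molecule, and we have not derived one. Our constants are also not optimized, so (7) is an asymptotic statement.

The mechanism does not invoke a loss of soft vibrations. This is compatible with the unchanged low-frequency harmonic spectrum of ultrastable TPD (7). Equation (3) also shows that a lowest doublet with $\lambda\ll T_f$ is not depleted. Such doublets would be one way to account for the persistence of TLS in aged amber (20).

## Conclusion

We have proved that, in an elastic model, the linear specific heat of interacting defects obeys an Arrhenius law in the fictive temperature. The activation energy is explicit and is unaffected by $1/r^3$ interactions below a sharp threshold. Elastic anisotropy can raise it only by a bounded fraction. The law predicts that $\ln c_{TLS}$ is approximately linear in (modulus)$/T_f$, which could be tested on a series of isotropic glasses. The exact prefactor with interactions, and the inclusion of tunnel splittings comparable to $T$, remain open.

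## Materials and Methods

We use units with $E=1$, so $T_f=1/\alpha$. Brackets $\langle\cdot\rangle$ denote Gibbs averages in the glass, and $\mathbb E$ the average over the liquid.

**Separated cores.** Let the cores lie in disjoint balls. Keeping only the energy inside the balls bounds $\|\sum v_ie_i\|^2$ from below by a sum over inclusions in traction-free balls. Allowing only displacements that vanish outside the balls bounds it from above by a sum over clamped balls. Both single-ball energies approach the infinite-medium value as the ratio of ball size to core size grows. Hence $\theta$ is small for well-separated cores, whatever $N$.

**The frozen field.** The integral of $e^{-H/T_f}$ over $y$ depends on $x$ only through $\sum_iu_i(x_i)$. The liquid state $x^*$ therefore has independent components, with laws $w_i(z)\propto e^{-\alpha u_i(z)}$, and $e^{-\alpha u_i}/m\le w_i\le e^{-\alpha u_i}$. The vector $\eta_i=\langle e_i,\,y-\sum_jx_j^*e_j\rangle$ is centered Gaussian with covariance $T_fK$ and is independent of $x^*$. With $v=x-x^*$,

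$$\delta H:=H(x,y)-H(x^*,y)=\sum_i[u_i(x_i)-u_i(x_i^*)]+\tfrac12v^TKv-\eta\cdot v .\tag{8}$$

Let $\varepsilon_i$ be the Gibbs probability that $v_i\ne0$. Put $p_i=\mathbb E\varepsilon_i$ and $\bar p=N^{-1}\sum_ip_i$.

**Few defects leave their liquid well.** We claim that

$$\bar p\le C\alpha e^{-\kappa\alpha}.\tag{9}$$

The Gibbs probability of $x$ is at most $\min\{1,e^{-\delta H/T}\}\le e^{-\alpha\,\delta H/2}$. Let $n(v)$ count the nonzero $v_i$. Averaging over $\eta$ and $x^*$, and using Jensen's inequality, gives

$$e^{N\bar p}\le\mathbb E\langle e^{n(v)}\rangle\le Z:=\sum_{x,x^*}e^{n(v)}e^{-\alpha v^TKv/8}\prod_i\sqrt{w_i(x_i)w_i(x_i^*)} .$$

We apply the sine-Gordon transformation (21). Write $K=(1-\theta)I+(J+\theta I)$, and let $\phi$ be centered Gaussian with covariance $\alpha(J+\theta I)/4$. Then $Z=\mathbb E_\phi\prod_j[1+\chi_j(\phi_j)]$, where

$$\chi_j(\phi)=e\sum_{a\ne b}\sqrt{w_j(a)w_j(b)}\;e^{-(1-\theta)\alpha(a-b)^2/8}\cos[(a-b)\phi].$$

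By (4), $|\chi_j|\le\omega:=em^2e^{-(1-\theta)\alpha}$ and $|\chi_j'|\le D\omega$. Since $\phi_j$ has variance $\alpha\theta/4$, also $\mathbb E_\phi\chi_j\le em^2e^{-\alpha}$.

If $\omega>1$, then $\alpha$ is bounded and (9) is trivial. Otherwise $Z\le\mathbb E_\phi\exp\sum_j\chi_j$. We use Gaussian concentration (22, Theorem 5.5): if $|\nabla F|\le L$ and the covariance has norm at most $\gamma$, then $\ln\mathbb Ee^F\le\mathbb EF+\gamma L^2/2$. Here $\gamma=\alpha\theta/2$ and $L^2=ND^2\omega^2$. Thus

$$\bar p\le em^2e^{-\alpha}+\alpha\theta D^2\omega^2/4 ,$$

which proves (9).

**Proof of the bound in Theorem 1.** Fix a defect $i$ and a gap between two adjacent wells. Let $r\le\varepsilon_i$ be the Gibbs probability that $x_i$ and $x_i^*$ lie on opposite sides of the gap, and let $s(r)$ be the binary entropy. By subadditivity, $S$ is at most the sum of $\mathbb Es(r)$ over all defects and gaps.

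By (8), $\partial r/\partial\eta_i$ has a sign fixed by $x^*$, and its modulus is at least $r(1-r)d/T$. Define

$$A(r)=\int_0^r\frac{s(t)}{t(1-t)}\,dt .$$

Then $s(r)\le(T/d)\,|\partial A(r)/\partial\eta_i|$. Moreover $A\le\pi^2/3$, and

$$A(r)\le4r\ln(e/r)\le4(\alpha r+e^{-\alpha}).$$

Given $x^*$ and the other $\eta_j$, the variable $\eta_i$ is Gaussian with variance $\rho_i^2=T_f/(K^{-1})_{ii}\ge(1-\theta)/\alpha$. Integration by parts gives

$$\mathbb Es(r)\le\frac T{d\rho_i}\,\mathbb E[\zeta A(r)],$$

with $\zeta$ a standard normal variable. Splitting at $\zeta=\sqrt{2\alpha}$ gives

$$\mathbb E[\zeta A]\le\sqrt{2\alpha}\,\mathbb EA+(\pi^2/3)e^{-\alpha}.$$

Hence $S/N\le CT\alpha^2(\bar p+e^{-\alpha})$, and (9) yields (5).

**Optimality of $\kappa$.** For $\theta\le1/2$, take $J=0$ and use (3). For $\theta>1/2$, take independent pairs of symmetric double wells $\pm D/2$, with $J_{12}=\theta$ and $D^2/8=1$.

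The energy of a pair is $\frac12x^TKx-g\cdot x$, where $g=Kx^*+\eta$. An antiparallel state has $\frac12x^TKx=2(1-\theta)$. The density of $g$ on the disk $|g|\le T_f$ is therefore at least $c\alpha e^{-2(1-\theta)\alpha}$. The part of the disk with $|g_1-g_2|\le T/D$ has area at least $cTT_f$. There, for large $\alpha$, the two antiparallel states are the lowest and differ by at most $T$. Thus $S/N\ge cTe^{-2(1-\theta)\alpha}$.

**Removing one defect.** We turn to Theorem 2, where $\kappa=1$. Fix a defect $i$ with a crossing $(a,b,y_0)$ as in the statement, with $a<b$. Let $k=(J_{ji})_{j\ne i}$, so $|k|\le\theta$. Let $K'$ be $K$ without row and column $i$. From now on $v$ refers to the other defects.

Let $\mu_g$ be the Gibbs measure of

$$\sum_{j\ne i}u_j(x_j^*+v_j)+\tfrac12v^TK'v-g\cdot v ,$$

and put $Y(g)=\langle k\cdot v\rangle_g$. In this subsection and the next, $g$ has the *reference law* $\mathcal N(0,T_fK')$, which is the law of $(\eta_j)_{j\ne i}$. Under this identification, $\mu_g$ is the full Gibbs measure conditioned on $x_i=x_i^*$.

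That conditioning changes probabilities by at most $\varepsilon_i$. When $\varepsilon_i\le1/2$, it at most doubles the average of a nonnegative quantity. Therefore

$$\mathbb E\langle v_j\rangle_g^2\le D^2(p_i+p_j),\qquad \mathbb P(|Y(g)|>T_f)\le\beta_i:=2p_i+4\alpha^2\,\mathbb E\langle(k\cdot v)^2\rangle .\tag{10}$$

The last average is taken in the full system, where $k\cdot v=(Jv)_i$. Since $\sum_i(Jv)_i^2\le\theta^2D^2n(v)$, we have $N^{-1}\sum_i\beta_i\le C\alpha^2\bar p$.

Call a shift $h$ *admissible* if $|h_j|\le R|k_j|$ for all $j$. Write $|h|_*^2=\alpha h^TK'^{-1}h$, with the associated scalar product. For admissible $h$, we have $|h|_*^2\le(1-\sigma)\alpha$. The density $L_h$ of $g+h$ relative to $g$ then obeys

$$\|L_h\|_2=e^{|h|_*^2/2}\le\Gamma:=e^{(1-\sigma)\alpha/2}.$$

Its derivative in a direction $z$ has squared norm $e^{|h|_*^2}(|z|_*^2+\langle z,h\rangle_*^2)\le4\alpha^2\Gamma^2|z|^2$. Admissible shifts form a convex set. By the Cauchy–Schwarz inequality, for admissible $h,h'$ and any $X$ depending on $g$ and $x^*$,

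$$\mathbb P(|Y(g+h)|>T_f)\le\Gamma\beta_i^{1/2},\qquad |\mathbb EX(g+h)-\mathbb EX(g+h')|\le2\alpha\Gamma|h-h'|\,\|X(g)\|_2 .\tag{11}$$

By (9), $\Gamma\bar p^{1/2}\le C\alpha^{1/2}e^{-\sigma\alpha/2}$.

**A jump rarely disturbs the other defects.** Let $t_i$ be the total variation distance between $\mu_{g+(y_0-a)k}$ and $\mu_{g+(y_0-b)k}$. Put $\tau=T^4e^{-4\alpha}$. Call $j$ *near* if $|k_j|>\tau$, and let $\tilde k$ be the remaining part of $k$. Condition (B) and the lower limit on $T$ give

$$\sum_{j\ \mathrm{near}}|k_j|\le\ell:=B[1+\ln(1/\tau)]\le Ce^{\sigma\alpha/3},\qquad|\tilde k|^2\le2B\tau .$$

We pass from one shift to the other by changing all far components at once, and then the near components one at a time. Every intermediate shift is admissible.

*Near steps.* Changing one field $h_j$ reweights the measure by a monotone function of $v_j$. The distance moved is therefore at most $1/d$ times the change in $\langle v_j\rangle$, and that change has a fixed sign. By (10) and (11), the expected distance is at most $C\alpha\Gamma|k_j|(\sqrt{p_i}+\sqrt{p_j})$. We sum over near $j$, then over $i$, and divide by $N$. By the symmetry of $J$, the result is at most $C\alpha\Gamma\ell\,\bar p^{1/2}$.

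*Far step.* Let the step go from $h$ to $h'=h-(b-a)\tilde k$, and let $\tilde t$ be the distance moved. Pinsker's inequality, applied in both directions, gives

$$4\tilde t^{\,2}\le\frac{b-a}T\Big[\langle\tilde k\cdot v\rangle_{g+h}-\langle\tilde k\cdot v\rangle_{g+h'}\Big].$$

Except with probability $2\Gamma\beta_i^{1/2}$, we have $|Y|\le T_f$ at both ends. In that case both averages have modulus at most $\Lambda=1+D\ell$.

Let $X$ be $\langle\tilde k\cdot v\rangle$ clipped to $[-\Lambda,\Lambda]$. The difference $X(g+h)-X(g+h')$ is always nonnegative. By (11), its mean is at most $C\alpha\Gamma\Lambda\sqrt\tau$. Using $\alpha T\le1$,

$$\mathbb E\tilde t\le2\Gamma\beta_i^{1/2}+C(\alpha\Gamma\Lambda\sqrt\tau/T)^{1/2}\le2\Gamma\beta_i^{1/2}+C(1+\ell)e^{-3\alpha/4}.$$

Adding the steps, and summing over the defects that have a crossing as in Theorem 2, we obtain

$$\frac1N\sum_i\Big[\mathbb Et_i+\Gamma\beta_i^{1/2}\Big]\le C\alpha^{3/2}e^{-\sigma\alpha/6}.\tag{12}$$

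**Proof of Theorem 2.** Put $y_i=x_i^*+\eta_i$ and $\xi=(\eta_j)_{j\ne i}-\eta_ik$. The variable $y_i$ has the density (2). The vector $\xi$ is centered Gaussian with covariance $V=T_f(K'-kk^T)$. These two and $(x_j^*)_{j\ne i}$ are mutually independent.

Change variables to $t=y_i-y_0$ and $g=\xi+tk$. Their joint density is $q(y_0+t)\,\varphi_V(g-tk)$, where $\varphi_V$ is the density of $\xi$. By (8), given $x_i=z$, the other defects have the law $\mu_{g+(y_0-z)k}$, which does not depend on $t$.

The derivative of $T\ln(\text{partition function of }\mu_{g+sk})$ with respect to $s$ is $Y(g+sk)$. The free energies $F_z$ of the wells of defect $i$ therefore satisfy

$$F_z-F_a=\Delta_z+(z-a)(\bar Y_z-t).\tag{13}$$

Here $\Delta_b=0$, and $\Delta_z\ge\Delta$ for $z\neq a,b$. The quantity $\bar Y_z$ is an average of $Y(g+sk)$ over an interval within $|s|\le R$.

Let $\mathcal G_i$ be the event

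$$|Y(g\pm Rk)|\le T_f,\qquad t_i\le\tfrac12,\qquad|k^TV^{-1}g|\le\alpha .$$

We estimate its probability when $g$ has density $\varphi_V$. We have $V\le T_fK'$, and the ratio of the determinants is $1-k^TK'^{-1}k\ge1/2$. Hence $\varphi_V$ is at most $\sqrt2$ times the reference density, and (11) and (12) control the first two conditions.

The Schur complement $K'-kk^T$ is at least $(1-\theta)I$, so $k^TV^{-1}k\le\alpha/2$. By Chebyshev's inequality, the third condition fails with probability at most $1/(2\alpha)$. For $\alpha\ge\alpha_0$ it follows that $\sum_i\mathbb P(\mathcal G_i)\ge\nu N/2$.

On $\mathcal G_i$, the monotonicity of $Y(g+sk)$ in $s$ gives $|\bar Y_z|\le T_f$. Restrict $t$ to the interval $|t-\bar Y_b|\le T/D$, on which $|t|\le CT_f$. Three facts hold there.

1. The joint density is at least $c\,\alpha^{1/2}e^{-\alpha\Psi}\varphi_V(g)$. This follows from the term $z=a$ in (2), together with $\varphi_V(g-tk)/\varphi_V(g)=\exp(tk^TV^{-1}g-\frac12t^2k^TV^{-1}k)\ge c$.
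2. By (13), $|F_b-F_a|\le T$, and $F_z\ge F_a$ for the other wells when $\alpha$ is large. Wells $a$ and $b$ thus each have Gibbs probability at least $1/(me^2)$.
3. The entropy of a distribution is at least the smaller of any two of its probabilities. The conditional entropy of $x_i$, given all other defects, is therefore at least $(1-t_i)/(me^2)\ge1/(2me^2)$.

Integrating over $t$ and $g$, the mean conditional entropy of $x_i$ is at least $cT\alpha^{1/2}e^{-\alpha\Psi}\,\mathbb P(\mathcal G_i)$. By the chain rule, $S$ is at least the sum of these conditional entropies. This proves (6).

**Proof of Proposition 3.** The Eshelby energy of a fixed strain pattern is a minimum of functionals that are linear and nondecreasing in $\mathbf M$. It is thus concave, nondecreasing and homogeneous of degree one in $\mathbf M$. The energy $E_i$ is a minimum over pairs of (a nonnegative constant) $+\,\lambda/4$, so it too is concave and nondecreasing.

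Rotating the defect is equivalent to rotating $\mathbf M$ the opposite way. Jensen's inequality over rotations therefore gives the first statement. If $\mathbf M\le(1+\delta)\mathbf M_V$, every $\lambda$ is at most $1+\delta$ times its isotropic value. This gives the second.
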